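\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\uin}{u^{\mathrm{in}}}
\newcommand{\X}{\mathcal X}
\newcommand{\V}{\mathcal V}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title[A short proof of non-uniqueness on $\T^2$]{A short proof of non-uniqueness of smooth solutions to the Navier--Stokes equations on $\T^2$}
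\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miao, Nie and Ye proved that the Navier--Stokes equations on $\T^2$ have two distinct global solutions with a common initial datum, both smooth for $t>0$ and both in $L^\infty_t\BMO^{-1}\cap L^2_tL^r\cap L^1_tW^{1,r}$ for all $r<\infty$. We give a short proof of this theorem, in which the datum may be any smooth divergence-free field of mean zero. The second solution is a limit of classical solutions, whose data are modified by one shear packet at a time. A pointwise identity and a Gronwall estimate in the Wiener algebra describe the effect of each packet. No geometric lemma, mollification, Littlewood--Paley theory or Carleson measure estimate is needed, and the frequencies only have to be large enough.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{NS}\tag{NS}
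\left\{
\begin{aligned}
&\partial_tu-\Delta u+\Div(u\otimes u)+\nabla p=0,\\
&\Div u=0,\qquad u|_{t=0}=\uin,
\end{aligned}
\right.
\end{equation}
for the velocity $u$ and the pressure $p$ of a viscous incompressible fluid on $\T^2$.

On $\R^d$ the equations are preserved by $u\mapsto\lambda u(\lambda^2t,\lambda x)$, and a space of data is called \emph{critical} if its norm is preserved as well. Standard examples are
\[
\dot H^{\frac d2-1}\subset L^d\subset\BMO^{-1}\subset\dot B^{-1}_{\infty,\infty}.
\]
Small data give global solutions in the first three spaces, by the theorems of Fujita and Kato \cite{FK}, Kato \cite{Kato}, and Koch and Tataru \cite{KT}. In the last one, Bourgain and Pavlovi\'c \cite{BP} found norm inflation. Coiculescu and Palasek \cite{CP} showed that a large datum in $\BMO^{-1}(\T^3)$ can give rise to two solutions that are smooth for $t>0$, and they left the two-dimensional case open. It was settled by Miao, Nie and Ye \cite{MNY} and, independently, by Cheskidov, Dai and Palasek \cite{CDP}. Our purpose is to give a short proof of the main theorem of \cite{MNY}, in the following form.

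\begin{theorem}\label{t:main}
Let $\uin\in C^\infty(\T^2)$ be divergence-free with mean zero, for example $\uin=0$. Then \eqref{NS} has two distinct global solutions $u,\widetilde u\in C^\infty((0,\infty)\times\T^2)$ such that
\[
u,\widetilde u\in L^\infty([0,\infty);\BMO^{-1}(\T^2))\cap L^2([0,\infty);L^r(\T^2))\cap L^1([0,\infty);W^{1,r}(\T^2))
\]
for all $1\le r<\infty$. Both solutions belong to $C([0,\infty);W^{-1,r}(\T^2))$ for $1<r<\infty$, and both equal $\uin$ at $t=0$.
\end{theorem}

\begin{remark}
Theorem~\ref{t:main} contains \cite[Theorem 1.1]{MNY}, which asserts that some datum has two solutions in this class. The datum built there is a lacunary series. That smooth data can also have a second solution was discovered in \cite{CDP}, so our contribution is the proof and not the phenomenon. The only results we quote are the classical theory of smooth two-dimensional flows (Lemma~\ref{l:classical}) and the standard $L^r$ and $\BMO$ bounds for singular integrals.
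\end{remark}

\noindent\textbf{Main ideas.}
We take for $\widetilde u$ the classical solution. The other solution is the limit of classical solutions $u_n$, whose data converge weakly to $\uin$ while $u_n(t)$ changes very little with $n$ at any fixed $t>0$. Three observations make this work.

\begin{itemize}
\item \emph{One packet at a time.} Let $k,\bar k$ be orthonormal, and let $\psi=a(x)h(\lambda^2t,\lambda k\cdot x)$, where $h$ solves the one-dimensional heat equation. Put
\[
T=\psi\,(k\otimes\bar k+\bar k\otimes k)+\tfrac12\psi^2\,\bar k\otimes\bar k,\qquad z=\PP\Div T,
\]
where $\PP$ is the Leray projector. The chain rule for $(\partial_t-\Delta)\psi^2$ shows that the terms of order $\lambda^2$ in $(\partial_t-\Delta)T+z\otimes z$ cancel pointwise. Hence adding $z$ to a given classical solution produces an error of size $\lambda^{-1}$, and $z$ dies out in time $\lambda^{-2}$. We choose $\lambda$ after everything else, so we never need to know how the constants depend on $a$ or on the given solution. Packets in different directions are added in separate steps, so it does not matter that they intersect.

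\item \emph{Two packets replace the datum.} By the identity $(A+B)^2-(A-B)^2=4AB$, the non-oscillating parts of two orthogonal packets cancel the previous perturbation of the datum, up to a gradient. Their oscillating parts form a new perturbation of the same type, turned by $\pi/4$. It obeys the same sup bound, and its support is bounded in measure by half as much.

\item \emph{No summation in $\BMO^{-1}$.} The step from $u_n$ to $u_{n+1}$ is significant only for times so short that $u_n(t)$ is still close to its datum. The data are bounded in $\BMO^{-1}$, so the contributions of different steps do not add up.
\end{itemize}

\noindent\textbf{Some non-uniqueness results.}
The mechanism used here is that of Coiculescu and Palasek \cite{CP}: while a critically sized wave decays under the heat flow, its Reynolds stress changes the low frequencies by a prescribed amount. Writing the velocity as the divergence of a tensor, and gaining integrability from nested supports of shrinking measure, are also ideas of \cite{CP}. Palasek \cite{Pal} used data living on the highest scale alone to drive a finite inverse cascade, and our $u_n$ are solutions of this kind. The closest earlier work is \cite{CDP}, where an infinite cascade is started from smooth data in every dimension $d\ge2$. The solutions there are bounded in $\BMO^{-1}$, lie in $L^2_tL^r$, and satisfy further sharp bounds that we do not address. More recently, Chen, Liu and Yin \cite{CLY} proved non-uniqueness in $C_t\dot B^{-1}_{\infty,q}$ for $q>2$; these Besov spaces are not contained in $\BMO^{-1}$.

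The papers \cite{CP,CDP,CLY} construct a principal part containing all scales and then correct it. The paper \cite{MNY} iterates over exact solutions, as we do, but carries explicit frequencies and derivative bounds through the iteration. Here the induction hypothesis consists of a sup bound and a support bound for one scalar function. Adding one rank-one tensor at a time, with the frequency chosen last, goes back to Nash \cite{Nash}. The norms in which we measure errors are those of Lei and Lin \cite{LL}.

Other routes to non-uniqueness are convex integration \cite{BV,CL22,CL23} and the instability of self-similar solutions \cite{JS,ABC}. They play no role below.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{s:scheme} states the inductive step, and Section~\ref{s:step} proves it. Theorem~\ref{t:main} is deduced in Section~\ref{s:main}. Appendix~\ref{s:app} recalls the classical theory and proves two elementary lemmas.

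\medskip
\noindent\textbf{Notation.}
We give $\T=\R/2\pi\Z$ and $\T^2$ their Haar probability measures, and $|E|$ is the measure of $E$. Vectors and matrices carry Euclidean norms. For $k=(k_1,k_2)$ we write $\bar k=(-k_2,k_1)$ and $\partial_k=k\cdot\nabla$, and $\nabla^\perp=(-\partial_2,\partial_1)$. Let $\V$ be the space of smooth real divergence-free fields of mean zero, and let $\PP$ be the $L^2$-orthogonal projection onto its closure. For $v\in\V$, $S(v)$ denotes the classical solution with datum $v$ (Lemma~\ref{l:classical}). Time norms are taken over $[0,\infty)$, and $A\lesssim B$ means $A\le CB$ with an absolute constant $C$.

For $s\in\{-1,0,1\}$, the space $\X^s$ has the norm
\[
\|f\|_s=\sum_{\xi\in\Z^2}\max(1,|\xi|)^s\,|\widehat f(\xi)|.
\]
Thus $\X^0$ is the Wiener algebra, and $\|f\|_{L^\infty}\le\|f\|_0$. Directly from the definition,
\begin{equation}\label{wiener}
\|f\otimes g\|_0\le\|f\|_0\|g\|_0,\qquad \|\PP f\|_s\le\|f\|_s,\qquad \|f\|_0^2\le\|f\|_{-1}\|f\|_1 .
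\end{equation}
For fields of mean zero we use $\|v\|_{\BMO^{-1}}=\|\nabla\Delta^{-1}v\|_{\BMO}$, which is equivalent to the norm of \cite{KT}. Clearly $\|v\|_{\BMO^{-1}}\lesssim\|v\|_{-1}$. The Calder\'on--Zygmund operator $\nabla\Delta^{-1}\PP\Div$ is bounded on $L^r$ for $1<r<\infty$ and from $L^\infty$ to $\BMO$ \cite{Stein}. In particular,
\begin{equation}\label{CZ}
\|\PP\Div F\|_{\BMO^{-1}}\lesssim\|F\|_{L^\infty}.
\end{equation}
Finally, we set
\[
X=L^\infty_t\X^{-1}\cap L^1_t\X^1,\qquad Y_r=L^2_tL^r\cap L^1_tW^{1,r},
\]
each with the sum of the two norms. By the last inequality in \eqref{wiener}, fields of mean zero satisfy
\begin{equation}\label{embed}
\|w\|_{L^\infty_t\BMO^{-1}}+\|w\|_{Y_r}\lesssim\|w\|_X\qquad\text{uniformly in }1\le r<\infty.
\end{equation}

\section{Induction scheme}\label{s:scheme}

\subsection{Parameters}
Fix once and for all a real $\phi\in C^\infty(\T)$ with
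\[
\int_\T\phi=0,\qquad\int_\T\phi^2=1,\qquad|\supp\phi|\le\tfrac1{10},
\]
and put $M=2\|\phi\|_{L^\infty}\ge2$. Constants that depend only on $\phi$ are regarded as absolute. We use the eight directions
\[
k_n=\bigl(\cos\tfrac{n\pi}4,\sin\tfrac{n\pi}4\bigr),\qquad n\ge0,
\]
and we note that $\bar k_n=k_{n+2}$. For such a direction $k$, a frequency $\lambda>0$ is \emph{admissible} if $\lambda k\in\Z^2$. The admissible frequencies form $\mathbb N$ or $\sqrt2\,\mathbb N$, and all frequencies below are admissible. Define
\[
Q_k=k\otimes\bar k+\bar k\otimes k .
\]
Since $k_{n+1}=(k_n+\bar k_n)/\sqrt2$ and $\bar k_{n+1}=(\bar k_n-k_n)/\sqrt2$, we have
\begin{equation}\label{rotate}
Q_{k_n}=k_{n+1}\otimes k_{n+1}-\bar k_{n+1}\otimes\bar k_{n+1},\qquad Q_{\bar k}=-Q_k .
\end{equation}

\subsection{Iterative procedure}
Fix $\uin\in\V$. Stage $n\ge0$ of the construction is a real function $g_n\in C^\infty(\T^2)$ with
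\begin{equation}\label{hyp}
\|g_n\|_{L^\infty}\le M^2,\qquad|\supp g_n|\le2^{-n}.
\end{equation}
It determines a smooth datum and a classical solution,
\begin{equation}\label{def-un}
v_n=\uin+\PP\Div(g_nQ_{k_n}),\qquad u_n=S(v_n).
\end{equation}

\begin{proposition}[Inductive step]\label{p:step}
There is an absolute constant $C_0$ for which the following holds. Given $g_n$ satisfying \eqref{hyp} and any $\varepsilon>0$, there is $g_{n+1}\in C^\infty(\T^2)$ satisfying \eqref{hyp} with $n+1$ in place of $n$, such that
\begin{align}
\|u_{n+1}-u_n\|_{Y_r}&\le C_0\,2^{-n/r}+\varepsilon&&\text{for all }1\le r<\infty,\label{step-Y}\\
\|u_{n+1}(t)-u_n(t)\|_{\BMO^{-1}}&\le C_0\mathbf 1_{[0,\varepsilon]}(t)+\varepsilon&&\text{for all }t\ge0.\label{step-B}
\end{align}
\end{proposition}

\section{Proof of Proposition \ref{p:step}}\label{s:step}

Sections~\ref{ss:packet}--\ref{ss:error} study a single packet. In them we fix a datum $v\in\V$, one of the eight directions $k$, and a real amplitude $a\in C^\infty(\T^2)$ with $|a|\le2M$, and we let $\lambda\to\infty$. The letter $K$ denotes constants that may depend on $v$ and $a$, but not on $\lambda$, $t$ or $r$.

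\subsection{Construction of the packet}\label{ss:packet}
Let $h(s,y)=\sum_{j\ne0}\widehat\phi(j)e^{-j^2s+\mathrm ijy}$ be the heat evolution of $\phi$, and put
\[
h_m(t,x)=(\partial_y^mh)(\lambda^2t,\lambda k\cdot x),\qquad m=0,1,2 .
\]
Then
\begin{equation}\label{hm}
\|h_m(t)\|_0\lesssim e^{-\lambda^2t},\qquad\nabla h_0=\lambda h_1k,\qquad\nabla h_1=\lambda h_2k,\qquad(\partial_t-\Delta)h_0=0 .
\end{equation}
We define
\begin{equation}\label{def-z}
\psi=ah_0,\qquad T=\psi\,Q_k+\tfrac12\psi^2\,\bar k\otimes\bar k,\qquad z=\PP\Div T .
\end{equation}

We write $F=\OO(\lambda^j)$ to mean that
\[
\|F(t)\|_0\le K\lambda^je^{-\lambda^2t}\qquad\text{for all }t\ge0 .
\]
By \eqref{wiener}, $\OO(\lambda^i)\OO(\lambda^j)=\OO(\lambda^{i+j})$. The order is also preserved by $\PP$, and by multiplication with a fixed element of $L^\infty_t\X^0$. Integration in time gives
\begin{equation}\label{time}
\|\OO(\lambda^j)\|_{L^1_t\X^0}\le K\lambda^{j-2},\qquad\|\OO(\lambda^j)\|_{L^2_t\X^0}\le K\lambda^{j-1}.
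\end{equation}

\subsection{Key estimates for the packet}

\begin{proposition}\label{p:z}
We have $z=\lambda ah_1\bar k+\OO(1)$. Moreover, for an absolute constant $C$ and all $t\ge0$ and $1\le r<\infty$,
\begin{equation}\label{z-est}
\|z\|_{Y_r}\le C|\supp a|^{1/r}+K\lambda^{-1},\qquad\|z(t)\|_{\BMO^{-1}}\le Ce^{-\lambda^2t}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\nabla^\perp\psi=(\partial_k\psi)\bar k-(\partial_{\bar k}\psi)k$, we have
\[
\Div T=(\partial_k\psi)\bar k+(\partial_{\bar k}\psi)k+\psi(\partial_{\bar k}\psi)\bar k=\nabla^\perp\psi+(\partial_{\bar k}\psi)(2k+\psi\bar k).
\]
Now $\PP\nabla^\perp\psi=\nabla^\perp\psi$ and $\partial_{\bar k}h_0=0$, so
\[
z=\lambda ah_1\bar k+\rho,\qquad\rho=h_0\nabla^\perp a+\PP\bigl[h_0(\partial_{\bar k}a)(2k+ah_0\bar k)\bigr].
\]
By \eqref{hm}, $\rho=\OO(1)$ and $\nabla\rho=\OO(\lambda)$. Hence
\[
z=\lambda ah_1\bar k+\OO(1)=\OO(\lambda),\qquad\nabla z=\lambda^2ah_2\,k\otimes\bar k+\OO(\lambda).
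\]
The leading terms satisfy
\[
\|\lambda ah_1\|_{L^2_tL^r}+\|\lambda^2ah_2\|_{L^1_tL^r}\lesssim\|a\|_{L^r}\le2M|\supp a|^{1/r}.
\]
By \eqref{time}, the two remainders and $\|z\|_{L^1_tL^r}$ contribute at most $K\lambda^{-1}$ to $\|z\|_{Y_r}$. This proves the first bound in \eqref{z-est}. The second follows from \eqref{CZ}, because $|a|\le2M$ gives $\|T(t)\|_{L^\infty}\lesssim e^{-\lambda^2t}$.
\end{proof}

\subsection{Estimates of the error terms}\label{ss:error}
We now show that the packet can be added to the solution $S(v)$. Define the datum
\begin{equation}\label{def-vl}
v^\lambda=v+\PP\Div\Bigl(a\,\phi(\lambda k\cdot x)\,Q_k+\tfrac12a^2\,\bar k\otimes\bar k\Bigr).
\end{equation}

\begin{proposition}[Adding one packet]\label{p:one}
We have $\|S(v^\lambda)-S(v)-z\|_X\to0$ as $\lambda\to\infty$. Consequently, for every $\varepsilon>0$ and all sufficiently large $\lambda$,
\begin{align}
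\|S(v^\lambda)-S(v)\|_{Y_r}&\le C|\supp a|^{1/r}+\varepsilon&&\text{for all }1\le r<\infty,\label{one-Y}\\
\|S(v^\lambda)(t)-S(v)(t)\|_{\BMO^{-1}}&\le C\mathbf 1_{[0,\varepsilon]}(t)+\varepsilon&&\text{for all }t\ge0,\label{one-B}
\end{align}
where $C$ is the absolute constant in \eqref{z-est}.
\end{proposition}

\begin{proof}
The field $U=S(v)+z$ satisfies $\partial_tU-\Delta U+\PP\Div(U\otimes U)=\PP\Div F$ with
\[
F=(\partial_t-\Delta)T+z\otimes z+S(v)\otimes z+z\otimes S(v).
\]
By \eqref{hm},
\[
\nabla\psi=\lambda ah_1k+\OO(1),\qquad(\partial_t-\Delta)\psi=-h_0\Delta a-2\lambda h_1\partial_ka=\OO(\lambda).
\]
The chain rule and Proposition~\ref{p:z} therefore give
\begin{align*}
(\partial_t-\Delta)T&=(Q_k+\psi\,\bar k\otimes\bar k)(\partial_t-\Delta)\psi-|\nabla\psi|^2\,\bar k\otimes\bar k
=-\lambda^2a^2h_1^2\,\bar k\otimes\bar k+\OO(\lambda),\\
z\otimes z&=\lambda^2a^2h_1^2\,\bar k\otimes\bar k+\OO(\lambda).
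\end{align*}
The leading terms cancel. By Lemma~\ref{l:classical}, $S(v)\in L^\infty_t\X^0\cap L^2_t\X^0$, so the last two terms of $F$ are $\OO(\lambda)$ as well. Thus $F=\OO(\lambda)$, and \eqref{time} yields
\[
\|F\|_{L^1_t\X^0}\le K\lambda^{-1},\qquad\|U\|_{L^2_t\X^0}\le K .
\]

At $t=0$ we have $\psi=a\,\phi(\lambda k\cdot x)$. Since $\phi(\lambda k\cdot x)$ is constant in the direction $\bar k$,
\[
U(0)-v^\lambda=\PP\Div\Bigl(\tfrac12a^2\,(\phi^2-1)(\lambda k\cdot x)\,\bar k\otimes\bar k\Bigr)
=\PP\Bigl[a(\partial_{\bar k}a)\,(\phi^2-1)(\lambda k\cdot x)\,\bar k\Bigr].
\]
The function $\phi^2-1$ has mean zero, so $\|U(0)-v^\lambda\|_{-1}\to0$ by Lemma~\ref{l:osc}.

Lemma~\ref{l:stab} now gives $\|S(v^\lambda)-U\|_X\to0$, which is the first assertion. The bounds \eqref{one-Y} and \eqref{one-B} follow from it, \eqref{embed} and \eqref{z-est}, because $e^{-\lambda^2\varepsilon}\to0$.
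\end{proof}

\subsection{Construction of \texorpdfstring{$g_{n+1}$}{the next stage} and completion of the iteration}
Let $g_n$ satisfy \eqref{hyp}, and write $k=k_{n+1}$. The closed $\delta$-neighbourhoods of the compact set $\supp g_n$ decrease to it as $\delta\to0$. Hence there is $\chi\in C^\infty(\T^2;[0,1])$ with
\[
\chi=1\text{ on }\supp g_n,\qquad|\supp\chi|\le2^{1-n}.
\]
Define the amplitudes
\[
a_\pm=M\chi\pm\frac{g_n}M .
\]
They are supported in $\supp\chi$. Since $|g_n|\le M^2\chi$ and $\chi g_n=g_n$,
\begin{equation}\label{apm}
a_\pm\ge0,\qquad a_++a_-\le2M,\qquad a_+^2-a_-^2=4g_n .
\end{equation}

We apply Proposition~\ref{p:one} twice, with $\varepsilon/2$ in place of $\varepsilon$. The first application uses the datum $v_n$, the direction $k$, the amplitude $a_+$ and a large frequency $\lambda$. Once $\lambda$ is fixed, the second uses the resulting datum, the direction $\bar k$, the amplitude $a_-$ and a large frequency $\mu$. By \eqref{def-un}, \eqref{def-vl} and $Q_{\bar k}=-Q_k$, the datum after both steps is
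\begin{equation}\label{new}
\uin+\PP\Div\Bigl(g_nQ_{k_n}+\tfrac12a_+^2\,\bar k\otimes\bar k+\tfrac12a_-^2\,k\otimes k\Bigr)+\PP\Div(g_{n+1}Q_k),
\end{equation}
where we define
\[
g_{n+1}=a_+\,\phi(\lambda k\cdot x)-a_-\,\phi(\mu\bar k\cdot x).
\]
By \eqref{rotate} and \eqref{apm}, the tensor in the large parentheses equals
\[
\tfrac14(a_+^2-a_-^2)(k\otimes k-\bar k\otimes\bar k)+\tfrac12a_+^2\,\bar k\otimes\bar k+\tfrac12a_-^2\,k\otimes k=\tfrac14(a_+^2+a_-^2)\,\Id .
\]
Its divergence is a gradient, which $\PP$ annihilates. So \eqref{new} is exactly $v_{n+1}$. Adding the two instances of \eqref{one-Y} and \eqref{one-B} gives \eqref{step-Y} and \eqref{step-B} with $C_0=4C$.

It remains to check \eqref{hyp} for $g_{n+1}$. By \eqref{apm}, $|g_{n+1}|\le2M\|\phi\|_{L^\infty}=M^2$. The support of $g_{n+1}$ lies in the union of the closed sets
\[
\{x\in\supp\chi:\lambda k\cdot x\in\supp\phi\},\qquad\{x\in\supp\chi:\mu\bar k\cdot x\in\supp\phi\}.
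\]
By Lemma~\ref{l:osc}, applied to indicator functions, their measures tend to
\[
|\supp\chi|\,|\supp\phi|\le\tfrac15\,2^{-n}
\]
as $\lambda\to\infty$ and $\mu\to\infty$, respectively. When choosing $\lambda$ and then $\mu$ above, we may therefore also require that each set have measure at most $\frac14\,2^{-n}$. Then $|\supp g_{n+1}|\le2^{-n-1}$, and Proposition~\ref{p:step} is proved.\qed

\section{Proof of Theorem \ref{t:main}}\label{s:main}

Let $\widetilde u=S(\uin)$. By Lemma~\ref{l:classical}, it has all the stated properties. We now construct $u$.

\medskip
\noindent\textbf{The sequence.}
Start from $g_0=\sin x_1$, which satisfies \eqref{hyp}. Then $v_0=\uin+(0,\cos x_1)\ne\uin$, so by continuity there is $t_0>0$ with
\[
d:=\|u_0(t_0)-\widetilde u(t_0)\|_{\BMO^{-1}}>0 .
\]
By \eqref{CZ}, there is a number $B$, independent of $n$, such that \eqref{hyp} implies $\|v_n\|_{\BMO^{-1}}\le B$. Suppose that $g_n$ has been constructed. As $u_n$ is smooth up to $t=0$, we can choose $\varepsilon_n>0$ so small that
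\begin{equation}\label{eps}
\varepsilon_n\le2^{-n-2}d,\qquad\varepsilon_n<t_0,\qquad\sup_{0\le t\le\varepsilon_n}\|u_n(t)\|_{\BMO^{-1}}\le B+1 .
\end{equation}
Let $g_{n+1}$ be given by Proposition~\ref{p:step} with $\varepsilon=\varepsilon_n$. Note that $\sum_n\varepsilon_n\le d/2$. The right-hand side of \eqref{step-Y} is summable in $n$, so there is a field $u$ with
\begin{equation}\label{conv}
u_n\to u\quad\text{in }Y_r\quad\text{for every }1\le r<\infty .
\end{equation}

\medskip
\noindent\textbf{Smoothness.}
The energy of $u_n$ is non-increasing, so
\[
t\,\|u_n(t)\|_{L^2}^2\le\|u_n\|_{L^2_tL^2}^2\le\sup_j\|u_j\|_{Y_2}^2<\infty .
\]
Given $\tau>0$, apply Lemma~\ref{l:classical} to the data $u_n(\tau/2)$. It shows that every Sobolev norm of $u_n(t)$ is bounded uniformly in $n$ and $t\ge\tau$. The equation then bounds all time derivatives. By the Arzel\`a--Ascoli theorem and \eqref{conv}, $u_n\to u$ in $C^\infty_{\mathrm{loc}}((0,\infty)\times\T^2)$. Hence $u$ is a smooth solution for $t>0$, with pressure $p=(-\Delta)^{-1}\Div\Div(u\otimes u)$.

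\medskip
\noindent\textbf{The $\BMO^{-1}$ bound.}
Let $A_n=\sup_{t\ge0}\|u_n(t)\|_{\BMO^{-1}}$. We use \eqref{step-B} separately for $t>\varepsilon_n$ and for $t\le\varepsilon_n$, together with \eqref{eps} in the latter case. This gives
\[
A_{n+1}\le\max\{A_n,\,B+1+C_0\}+\varepsilon_n .
\]
By induction, $A_n\le\max\{A_0,B+1+C_0\}+d/2$ for all $n$. Since $u_n(t)\to u(t)$ in $C^\infty(\T^2)$ for each $t>0$, the same bound holds for $\|u(t)\|_{\BMO^{-1}}$.

\medskip
\noindent\textbf{The initial datum.}
Let $1<r<\infty$. By \eqref{hyp} and \eqref{def-un},
\[
\|v_n-\uin\|_{W^{-1,r}}\le C_r\|g_n\|_{L^r}\le C_rM^22^{-n/r}\to0 .
\]
By \eqref{conv}, $\nabla u_n\to\nabla u$ and $u_n\otimes u_n\to u\otimes u$ in $L^1_tL^r$. Passing to the limit in the time-integrated equation for $u_n$, we obtain
\[
u(t)=\uin+\int_0^t\bigl(\Delta u-\PP\Div(u\otimes u)\bigr)\dd s\qquad\text{for all }t>0,
\]
with the integrand in $L^1_tW^{-1,r}$. Thus $u\in C([0,\infty);W^{-1,r})$ with $u(0)=\uin$, and $u$ solves the Cauchy problem \eqref{NS}.

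\medskip
\noindent\textbf{The solutions are distinct.}
Since $t_0>\varepsilon_n$ for every $n$, \eqref{step-B} gives
\[
\|u(t_0)-u_0(t_0)\|_{\BMO^{-1}}\le\sum_{n\ge0}\varepsilon_n\le\frac d2 .
\]
Therefore $\|u(t_0)-\widetilde u(t_0)\|_{\BMO^{-1}}\ge d/2>0$. This proves Theorem~\ref{t:main}.\qed

\appendix
\section{Tools}\label{s:app}

The first lemma is the classical theory of two-dimensional periodic flows; see \cite[Part I]{Temam} and \cite[Section 2.1]{KS}.

\begin{lemma}[Classical solutions]\label{l:classical}
For each $v\in\V$, the system \eqref{NS} has a unique solution $S(v)\in C^\infty([0,\infty)\times\T^2)$ with datum $v$. It takes values in $\V$, its $L^2$ norm is non-increasing, and each of its Sobolev norms decays exponentially as $t\to\infty$. Moreover, for all $m\in\mathbb N$ and $\tau,R>0$,
\[
\sup\bigl\{\|S(v)(t)\|_{H^m}:\ t\ge\tau,\ v\in\V,\ \|v\|_{L^2}\le R\bigr\}<\infty .
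\]
\end{lemma}

The next lemma is the estimate of Lei and Lin \cite{LL}, written for the difference between a solution and an approximate solution. A related stability result is in \cite{Ben}.

\begin{lemma}[Stability]\label{l:stab}
Let $v\in\V$. Let $U$ and the symmetric tensor $F$ be smooth on $[0,\infty)\times\T^2$, with $U(t)\in\V$ and
\[
\partial_tU-\Delta U+\PP\Div(U\otimes U)=\PP\Div F .
\]
If
\[
\delta:=\bigl(\|v-U(0)\|_{-1}+\|F\|_{L^1_t\X^0}\bigr)\exp\bigl(4\|U\|_{L^2_t\X^0}^2\bigr)<\tfrac14,
\]
then $\|S(v)-U\|_X\le3\delta$.
\end{lemma}

\begin{proof}
The difference $w=S(v)-U$ is smooth, has mean zero, and solves
\[
\partial_tw-\Delta w=-\PP\Div G,\qquad G=w\otimes w+U\otimes w+w\otimes U+F .
\]
So $\partial_t|\widehat w|+|\xi|^2|\widehat w|\le|\xi||\widehat G|$ for each $\xi\ne0$ and almost every $t$. We divide by $|\xi|$, sum over $\xi$, and use \eqref{wiener} and Young's inequality:
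\begin{align*}
\frac{\mathrm d}{\mathrm dt}\|w\|_{-1}+\|w\|_1
&\le\|w\|_0^2+2\|U\|_0\|w\|_0+\|F\|_0\\
&\le\bigl(\|w\|_{-1}+\tfrac14\bigr)\|w\|_1+4\|U\|_0^2\|w\|_{-1}+\|F\|_0 .
\end{align*}
On any interval $[0,t]$ on which $\|w\|_{-1}\le\frac14$, Gronwall's inequality gives
\[
\|w(t)\|_{-1}+\frac12\int_0^t\|w\|_1\dd s\le\delta .
\]
Since $\|w(0)\|_{-1}\le\delta<\frac14$, continuity shows that this holds for all $t\ge0$.
\end{proof}

The first part of the last lemma is Fej\'er's averaging lemma.

\begin{lemma}[Fast oscillations]\label{l:osc}
Let $k$ be one of the eight directions, $f\in L^2(\T^2)$ and $\theta\in L^2(\T)$. Put $f_\lambda(x)=f(x)\theta(\lambda k\cdot x)$. As $\lambda\to\infty$ through admissible values,
\[
\int_{\T^2}f_\lambda\to\int_{\T^2}f\int_\T\theta .
\]
If in addition $f$ and $\theta$ are smooth and $\int_\T\theta=0$, then $\|f_\lambda\|_{-1}\to0$.
\end{lemma}

\begin{proof}
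By Parseval's identity and the Cauchy--Schwarz inequality,
\[
\Bigl|\int f_\lambda-\int f\int\theta\Bigr|=\Bigl|\sum_{j\ne0}\widehat\theta(j)\widehat f(-j\lambda k)\Bigr|
\le\|\theta\|_{L^2}\Bigl(\sum_{|\xi|\ge\lambda}|\widehat f(\xi)|^2\Bigr)^{1/2}\to0 .
\]
If $\int\theta=0$, applying this to $fe^{-\mathrm i\xi\cdot x}$ shows that $\widehat{f_\lambda}(\xi)\to0$ for each $\xi$. For every $N\ge1$,
\[
\|f_\lambda\|_{-1}\le\sum_{|\xi|\le N}|\widehat{f_\lambda}(\xi)|+N^{-1}\|f\|_0\sum_j|\widehat\theta(j)| .
\]
Let $\lambda\to\infty$ and then $N\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} D. Albritton, E. Bru\'e and M. Colombo, \emph{Non-uniqueness of Leray solutions of the forced Navier--Stokes equations}, Ann. of Math. \textbf{196} (2022), 415--455.

\bibitem{Ben} J. Benameur, \emph{Long time decay to the Lei--Lin solution of 3D Navier--Stokes equations}, arXiv:1312.2136.

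\bibitem{BP} J. Bourgain and N. Pavlovi\'c, \emph{Ill-posedness of the Navier--Stokes equations in a critical space in 3D}, J. Funct. Anal. \textbf{255} (2008), 2233--2247.

\bibitem{BV} T. Buckmaster and V. Vicol, \emph{Nonuniqueness of weak solutions to the Navier--Stokes equation}, Ann. of Math. \textbf{189} (2019), 101--144.

\bibitem{CLY} Z. Chen, S. Liu and Z. Yin, \emph{Uniqueness and non-uniqueness of smooth solutions to the incompressible Navier--Stokes equations in critical Besov spaces $\dot B^{-1}_{\infty,q}$}, arXiv:2611.25612.

\bibitem{CDP} A. Cheskidov, M. Dai and S. Palasek, \emph{Instantaneous Type I blow-up and non-uniqueness of smooth solutions of the Navier--Stokes equations}, arXiv:2511.09556.

\bibitem{CL22} A. Cheskidov and X. Luo, \emph{Sharp nonuniqueness for the Navier--Stokes equations}, Invent. Math. \textbf{229} (2022), 987--1054.

\bibitem{CL23} A. Cheskidov and X. Luo, \emph{$L^2$-critical nonuniqueness for the 2D Navier--Stokes equations}, Ann. PDE \textbf{9} (2023), Paper No. 13.

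\bibitem{CP} M. P. Coiculescu and S. Palasek, \emph{Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data}, Invent. Math. (2025); arXiv:2503.14699.

\bibitem{FK} H. Fujita and T. Kato, \emph{On the Navier--Stokes initial value problem. I}, Arch. Rational Mech. Anal. \textbf{16} (1964), 269--315.

\bibitem{JS} H. Jia and V. \v Sver\'ak, \emph{Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space?}, J. Funct. Anal. \textbf{268} (2015), 3734--3766.

\bibitem{Kato} T. Kato, \emph{Strong $L^p$-solutions of the Navier--Stokes equation in $\R^m$, with applications to weak solutions}, Math. Z. \textbf{187} (1984), 471--480.

\bibitem{KT} H. Koch and D. Tataru, \emph{Well-posedness for the Navier--Stokes equations}, Adv. Math. \textbf{157} (2001), 22--35.

\bibitem{KS} S. Kuksin and A. Shirikyan, \emph{Mathematics of Two-Dimensional Turbulence}, Cambridge University Press, 2012.

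\bibitem{LL} Z. Lei and F. Lin, \emph{Global mild solutions of Navier--Stokes equations}, Comm. Pure Appl. Math. \textbf{64} (2011), 1297--1304.

\bibitem{MNY} C. Miao, Y. Nie and W. Ye, \emph{Non-uniqueness of smooth solutions to the Navier--Stokes equations on torus $\T^2$}, arXiv:2602.19074.

\bibitem{Nash} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. \textbf{60} (1954), 383--396.

\bibitem{Pal} S. Palasek, \emph{Arbitrary norm growth in the 3D Navier--Stokes equations}, arXiv:2509.18595.

\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Temam} R. Temam, \emph{Navier--Stokes Equations and Nonlinear Functional Analysis}, 2nd ed., SIAM, 1995.

\end{thebibliography}

\end{document}
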